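\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\pu}{\partial_u}
\newcommand{\pv}{\partial_v}
\newcommand{\ve}{\varepsilon}

\title[Sharp Uniform Blow-up Bounds]{Sharp Uniform Blow-up Bounds in\\ Spherically Symmetric Scalar Field Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the spherically symmetric collapse of a scalar field, the Kretschmann scalar is known to be $O(r^{-N})$ near each non-central singular point, with $N$ depending on the point. We prove bounds on the whole trapped region, up to the first singularity at the center. The Hawking mass, and the Kretschmann scalar integrated along ingoing rays, are $O(\exp(C\log^3(1/r)))$. The local exponent is at most $C\log^2(1/r_{\A})$ as the radius $r_{\A}$ of the apparent horizon tends to zero. We then construct smooth compactly supported data for which no single exponent $N$ works. These examples show that neither $\log^3$ nor $\log^2$ can be replaced by a function of smaller order.
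\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
We study the Einstein-scalar field system
\begin{equation}\label{ES}
\mathrm{Ric}_{\mu\nu}=2\partial_\mu\phi\,\partial_\nu\phi,\qquad \Box_g\phi=0,
\end{equation}
for spherically symmetric metrics $g=-\Omega^2dudv+r^2g_{S^2}$. The Hawking mass and the Kretschmann scalar are
\[
m=\frac r2\big(1+4\Omega^{-2}\pu r\,\pv r\big),\qquad \K=R^{\alpha\beta\gamma\delta}R_{\alpha\beta\gamma\delta}.
\]
Following Christodoulou \cite{C86,C91}, we prescribe a smooth function $\phi_0(r)$, $0\le r<\infty$, on an outgoing cone $u=0$ whose vertex lies on the center $\Gamma$. We set $v=r$ on this cone and $u=v$ on $\Gamma$. Our only assumption on the size of the data is
\[
\Theta:=\sup_r|r\phi_0'(r)|<\infty,\qquad M:=\sup_v m(0,v)<\infty .
\]

Suppose that the trapped region $\T=\{\pv r<0\}$ is not empty. Its past boundary is the apparent horizon $\A=\{\pv r=0\}$. Its future boundary consists of a spacelike curve $\B$, on which $r=0$, and a central part $\B_0$; see \cite{C91,Kom}. Here $\B_0$ is the first singular point $(u_*,u_*)$ of $\Gamma$, together with the outgoing null segment that may issue from it. We do not count $\B_0$ as part of $\B$. When $\B_0$ is a point, the Penrose diagram is as follows.

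\begin{center}
\begin{tikzpicture}[scale=0.7]
\draw[thick] (0,-4.5)--(0,0) node[midway,left]{$\Gamma$};
\draw[thick] (0,-4.5)--(5,0.5) node[midway,below right]{$u=0$};
\draw[dashed] (0,0) to[out=-5,in=195] (4,0.6);
\draw (0,0) to[out=-38,in=215] (4.3,0.35);
\draw[fill=white] (0,0) circle (0.08) node[above]{$\B_0$};
\node at (2,0.5) {$\B$};
\node at (2,-0.25) {$\T$};
\node at (2,-1.1) {$\A$};
\end{tikzpicture}
\end{center}

If the ingoing ray $v=\mathrm{const}$ ends on $\B$, we define its blow-up exponent by
\[
N(v)=\limsup_{r\to0}\frac{\log\K}{\log(1/r)}\qquad\text{along the ray.}
\]
Christodoulou \cite{C91} proved $N(v)\ge6$. An and Zhang \cite{AZ} proved a polynomial upper bound near each point of $\B$, so that $N(v)<\infty$. Li \cite{Li} found the exact local behaviour: $\phi\sim\Psi\log(1/r)$ for a H\"older continuous function $\Psi$ on $\B$, and $N=6+2\Psi^2$.

These results start from trapped data close to a given point of $\B$. They do not express $N$ through the data of the collapse, and they give no control as the point approaches $\B_0$. This leads to the following question. \emph{Does one exponent work for the whole black hole? If not, what is the correct uniform bound?}

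For $(u,v)\in\T$, let $r_{\A}(v)\le2M$ be the radius at which the ingoing ray crosses $\A$. Let $\zeta_{\A}(u)$ be the value of $r\pu\phi/\pu r$ at the first point where the outgoing ray meets $\A$. Put
\[
L=1+\log\frac{r_{\A}(v)}{r(u,v)},\qquad
\Lambda=1+\log\frac{2(1+\Theta)M}{r_{\A}(v)},\qquad H=\min\{L,\Lambda\}.
\]

\begin{theorem}\label{thmA}
There is an absolute constant $C$ such that, for all data as above and at every point of $\T$,
\begin{align}
r_{\A}\le 2m&\le r_{\A}\exp(CH^2L),\label{Amass}\\
\K&\le\big(1+\zeta_{\A}(u)^2\big)\,r^{-4}\exp(CH^2L+C\Lambda),\label{Apoint}\\
\int_r^{r_{\A}}\K\,dr&\le r^{-3}\exp(CH^2L+C\Lambda).\label{Aint}
\end{align}
The integral is taken along the ingoing ray through the point.
\end{theorem}

\begin{corollary}\label{cor}
With an absolute constant $C$, the following hold.
\begin{enumerate}
\item[(a)] Every ingoing ray that ends on $\B$ satisfies $6\le N(v)\le C\Lambda(v)^2$.
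\item[(b)] For each $u_1<u_*$ there is one $N$ with $\K\lesssim r^{-N}$ on all of $\T\cap\{u\le u_1\}$, up to timelike infinity.
\item[(c)] On all of $\T$, each of $m/M$, $\ M^3\int_r^{r_\A}\K\,dr$ and $M^4\K/(1+\zeta_{\A}^2)$ is at most
\[
\exp\Big(C\Big(1+\log\frac{2(1+\Theta)M}{r}\Big)^3\Big).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Since $H\le L$, estimate \eqref{Amass} gives $2m\le r_{\A}e^{CL^3}$. This bound on mass inflation does not depend on the data at all.
\end{remark}

Our second theorem answers the first question in the negative and shows that the rates above are the correct ones.

\begin{theorem}\label{thmB}
Let $\omega(r)>0$ be any function with $\omega(r)\to0$ as $r\to0$. There are data $\phi_0\in C_c^\infty([0,\infty))$ for which $\B_0$ is a point, and points $q_j=(u_j,v_j)\in\T$ converging to $\B_0$, with the following properties. The ingoing ray through $q_j$ ends on $\B$, and $r_{\A}(v_j)\to0$, $L(q_j)\to\infty$, $N(v_j)\to\infty$. Moreover, at $q_j$,
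\begin{equation}\label{Blow}
2m\ge r_{\A}e^{cL^3},\qquad
m\ge\exp\Big(\omega(r)\log^3\frac1r\Big),\qquad
N(v_j)\ge\omega(r_{\A})\log^2\frac1{r_{\A}},
\end{equation}
where $c>0$ is absolute. In particular, $\sup_{\T}r^N\K=\infty$ for every $N$.
\end{theorem}

\begin{remark}
We always have $\K\ge40m^2/r^6$. The proof gives the lower bounds for $m$ on the whole ingoing segment $r(q_j)\le r\le2r(q_j)$. Hence the power $3$ is optimal for all three quantities in Corollary \ref{cor}(c). In the notation of \cite{Li}, we obtain $|\Psi|\le C\Lambda$, and $\Psi$ can be unbounded near $\B_0$ for smooth data.
\end{remark}

\begin{remark}
We do not know whether the factor $1+\zeta_{\A}^2$ can be removed from the pointwise bound \eqref{Apoint}. It is independent of $v$, and it is only logarithmic in the length scale on which the solution is regular at the center; see \eqref{zetaA}. We also make no claim that the data of Theorem \ref{thmB} are generic.
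\end{remark}

\subsection{New Ingredients}
\begin{enumerate}
\item \emph{A universal bound for outgoing radiation.} Every outgoing cone starts at a regular point of $\Gamma$. A divergence inequality turns this into a flux bound with an absolute constant, which does not degenerate at $\A$. The bound is in the spirit of Christodoulou's trapped surface criterion \cite{C91}, read backwards in time.

\item \emph{Exact weights in the trapped region.} If $r^2$ were a function of $u$ plus a function of $v$, the wave equation would be the Euler--Poisson--Darboux equation, and Riemann's method would apply. The true metric satisfies $\pu\pv r^2<0$. This sign is exactly what is needed to obtain an $L^1$ inequality with the same weights and no error terms. It carries the flux bounds from $\A$ to $\B$.

\item \emph{Self-similar solutions with $k\to1$.} The $k$-self-similar solutions of \cite{C94} amplify perturbations that are small in $C^{n+1}$ whenever $n<k^2/(1-k^2)$. By prescribing $\phi$ on $\Gamma$, we join a sequence of them with $k\to1$. At each stage we insert a pulse that saturates Theorem \ref{thmA}. The limiting data are smooth.
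\end{enumerate}

\subsection{Background}
The closest results are \cite{AZ} and \cite{Li}; the latter confirms heuristics from \cite{BDV}. An and Gajic \cite{AG} bounded the blow-up rate from above and below near timelike infinity, assuming two-sided decay estimates on the event horizon. For a charged scalar field, Van de Moortel \cite{VdM} found degenerating Kasner exponents where a spacelike singularity meets a Cauchy horizon.

The amplification in (3) is the blue-shift instability of Christodoulou \cite{C99}. It was used in \cite{LiuLi,JLi} to form trapped surfaces from perturbations of low regularity. For the threshold $k^2/(1-k^2)$ and for stability at that threshold, see \cite{Zheng}. Singh \cite{Singh} constructed approximately self-similar naked singularities. These works on self-similar naked singularities concern $k^2<1/3$, whereas we use the interior solutions with $k^2$ close to $1$.

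\section{Settings and Basic Identities}\label{secSet}

In this paper $C$ and $c$ denote positive absolute constants, unless we indicate otherwise. The system \eqref{ES} reads
\begin{gather*}
\pu(r\pv r)=-\tfrac14\Omega^2,\qquad r\pu\pv\phi=-\pu r\,\pv\phi-\pv r\,\pu\phi,\\
r^2\pu\pv\log\Omega=\pu r\,\pv r+\tfrac14\Omega^2-r^2\pu\phi\,\pv\phi,\\
\pu(\Omega^{-2}\pu r)=-r\Omega^{-2}(\pu\phi)^2,\qquad \pv(\Omega^{-2}\pv r)=-r\Omega^{-2}(\pv\phi)^2 .
\end{gather*}
In the maximal development we have $\pu r<0$ and $m\ge0$. Put
\begin{gather*}
\nu=-\pu r,\qquad \kappa=\frac{\Omega^2}{4\nu},\qquad \mu=\frac{2m}r,\qquad
D_-=-\frac r\nu\pu,\qquad D_+=\frac r\kappa\pv,\\
\zeta=D_-\phi,\qquad P=D_+\phi,\qquad \theta=\frac{P}{1-\mu}=\frac{r\pv\phi}{\pv r}\quad(\mu\neq1).
\end{gather*}
Thus $D_-=r\,d/dr$ along ingoing rays. The equations become
\begin{equation}\label{sys}
\begin{aligned}
D_-\log r&=1,& D_+\log r&=1-\mu,\\
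D_-\log\kappa&=\zeta^2,& D_+\log\nu&=\mu,\\
D_-\mu&=(1-\mu)\zeta^2-\mu,& D_+\mu&=P^2-\mu(1-\mu),\\
D_-P&=-(1-\mu)\zeta-\zeta^2P,\quad& D_+\zeta&=-P-\mu\zeta .
\end{aligned}
\end{equation}
We also use them in the form
\begin{equation}\label{cons}
\pv(r\nu)=-\pu(r\pv r)=\kappa\nu,\qquad \pv(\nu\zeta)=-\nu\pv\phi,\qquad \pu(\kappa P)=-\pv r\,\pu\phi .
\end{equation}

For a warped product, $\K=4K_0^2+8r^{-2}|\nabla^2r|^2+4\mu^2r^{-4}$, where $K_0$ is the Gauss curvature of the $(u,v)$-plane. The field equations give $r^4K_0^2=(\mu+\zeta P)^2$ and $2r^2|\nabla^2r|^2=\mu^2+\zeta^2P^2$. Therefore
\begin{equation}\label{Kre}
10\mu^2\le r^4\K=12\mu^2+8\mu\zeta P+8\zeta^2P^2\le16\mu^2+12\zeta^2P^2 .
\end{equation}

\subsection{Monotonicity}
The functions $\nu$ and $r\nu$ increase with $v$, and $\kappa$ decreases with $u$. Where $\mu\le1$, the mass decreases with $u$, so $m\le M$ there. Where $\mu\ge1$, both $m$ and $\mu$ increase with $u$ and with $v$.

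By \eqref{cons}, $\pu(r\pv r)<0$. Hence $\A$ is a smooth graph $u=u_{\A}(v)$, with $u_\A$ nonincreasing. On $\A$ we have $r=2m$ and
\begin{equation}\label{onA}
dr=\nu\,|du|=P^2\kappa\,dv .
\end{equation}
For a point of $\T$, integrate along its ingoing ray and define $F=\int_r^{r_\A}\zeta^2\,dr/r$. Then
\begin{equation}\label{Bid}
\kappa=\kappa_{\A}e^{-F},\qquad -r\pv r=\kappa(2m-r)=\int_r^{r_{\A}}\kappa\,dr,
\end{equation}
where $\kappa_\A$ is the value at the point where the ray crosses $\A$. In particular,
\begin{equation}\label{massF}
2m-r\le e^F(r_{\A}-r).
\end{equation}

\subsection{Local Theory}
The following standard facts are used in the construction of the examples.
\begin{enumerate}
\item[(S1)] Data $\phi_0\in C^2$ have a unique maximal development. On compact subsets it depends continuously on the data, and higher regularity propagates \cite{C86,C93}.
\item[(S2)] Away from $\Gamma$, \eqref{sys} is a semilinear transport system. Data on two intersecting null segments determine a unique local solution in any of the four quadrants. It continues as long as $\log r,\log\kappa,\log\nu,\mu,\zeta,P$ stay bounded, and it inherits the regularity of the data. If it exists on a compact rectangle, then so do the solutions with nearby data, with continuous dependence in the $C^n$ norms.
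\item[(S3)] In a maximal development, a solution on a characteristic rectangle away from $\Gamma$ extends to the future vertex if $r$ is bounded below on the rectangle \cite{C93,Kom}.
\end{enumerate}

\section{Preliminary Bounds for the Outgoing Flux}

\begin{lemma}\label{lemW}
Let $W=\nu\zeta^2/(1+\mu)$. Everywhere in the development,
\begin{gather}
\pv W\le\frac{\kappa\nu}r=\pv\nu+\nu\,\pv\log r,\label{W1}\\
\pv(rW)+\pu\big((1+\mu)\,r\pv r\big)\le0.\label{W2}
\end{gather}
\end{lemma}

\begin{proof}
From \eqref{sys},
\[
D_+W=\nu\Big[1-\Big(1+\frac{\zeta P}{1+\mu}\Big)^2-\frac{2\mu^2\zeta^2}{(1+\mu)^2}\Big].
\]
This gives \eqref{W1}, and also
\[
\pv(rW)\le\kappa\nu\Big[1+\frac{1-3\mu^2}{(1+\mu)^2}\,\zeta^2\Big].
\]
Since $(1+\mu)r\pv r=r\kappa(1-\mu^2)$, we compute
\[
\pu\big((1+\mu)r\pv r\big)=-\kappa\nu\big[1+\mu^2+(1-\mu)^2\zeta^2\big].
\]
Add the last two displays and use $(1-\mu^2)^2\ge1-3\mu^2$.
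\end{proof}

Let $\gamma$ be an ingoing segment, or an arc of $\A$, joining two outgoing cones $u_1\le u_2$. Integrate \eqref{W2} over the region bounded by these cones, $\Gamma$ and $\gamma$. There is no contribution from $\Gamma$, and $r\pv r=0$ on $\A$. Hence
\begin{equation}\label{flux}
\int_\gamma\frac{\zeta^2}{1+\mu}\,r\,|dr|\le\int_{u=u_1}(1+\mu)\,r\,dr-\int_{u=u_2}(1+\mu)\,r\,dr,
\end{equation}
where both integrals on the right run from $\Gamma$ to $\gamma$.

\begin{proposition}\label{propflux}
Let $\gamma$ be an ingoing segment in $\{\mu\le1\}$, or an arc of $\A$. If $r\le\rho$ on $\gamma$, then
\[
\int_\gamma\zeta^2\,r\,|dr|\le2\rho^2 .
\]
In particular, $\int_\gamma\zeta^2|dr|/r\le8$ if $\rho/2\le r\le\rho$ on $\gamma$.
\end{proposition}

\begin{proof}
On both cones in \eqref{flux} we have $0\le\mu\le1$ and $dr\ge0$. So the right side is at most $\rho^2$.
\end{proof}

\section{Refined Estimates at the Apparent Horizon}

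Let $\ell(u)$ be the supremum of the radii up to which the outgoing cone $u$ satisfies $\mu<1$ and $|\zeta|\le1$. It has a positive lower bound on $[0,u_1]$ for each $u_1<u_*$.

\begin{proposition}\label{propMorrey}
Suppose that the outgoing cone $u_0$ first meets $\A$ at radius $x_0$. Then
\begin{equation}\label{zetaA}
\zeta_{\A}(u_0)^2\le4+2\log\frac{x_0}{\ell(u_0)},
\end{equation}
and for $0<d\le x_0$,
\begin{equation}\label{Morrey}
\int_{\A\cap\{x_0\le r\le x_0+d\}}\zeta^2\,dr\le Cd\Big(1+\log\frac{x_0}d\Big).
\end{equation}
\end{proposition}

\begin{proof}
Integrate \eqref{W1} along an outgoing cone, from a point $(u,v')$ with $\mu\le1$ to the first point on $\A$. Let $x$ and $\nu_\A$ be the values of $r$ and $\nu$ at the latter point. Since $\nu$ increases with $v$,
\begin{equation}\label{Wint}
\tfrac12\nu_{\A}\zeta_{\A}^2\le(\nu\zeta^2)(u,v')+\nu_{\A}\Big(1+\log\frac{x}{r(u,v')}\Big).
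\end{equation}
Choosing $r(u_0,v')=\ell(u_0)$ gives \eqref{zetaA}.

For \eqref{Morrey}, choose $v'$ before the cone $u_0$ reaches $\A$, with $r(u_0,v')=d$. The arc in question lies over an interval $[u_1,u_0]$, and $\int_{u_1}^{u_0}\nu_{\A}\,du\le d$ by \eqref{onA}. As $\nu(u,v')\le\nu_\A(u)$, we have $d\le r(u,v')\le2d$ on this interval. Proposition \ref{propflux} then gives $\int_{u_1}^{u_0}(\nu\zeta^2)(u,v')\,du\le8d$. Now integrate \eqref{Wint} in $u$ and use $x\le2x_0$.
\end{proof}

\begin{proposition}\label{propnear}
Let $c_0=e^{-30}/4$. At points of $\T$ with $r\ge(1-c_0)r_{\A}$ we have $\kappa\ge e^{-30}\kappa_{\A}$. Consequently, on all of $\T$,
\begin{equation}\label{Blower}
-r\pv r\ge c\,\kappa_{\A}(r_{\A}-r).
\end{equation}
\end{proposition}

\begin{proof}
Consider a point of $\T$ with $r\ge(1-c_0)r_{\A}$ and $\mu\le2$. Apply \eqref{flux} to the ingoing segment from $\A$ to this point. The first integral on the right is at most $r_\A^2$. On the second cone we have $r\le r_\A$, and $\mu\le2$ by monotonicity, so that integral is at least $-\frac32r_\A^2$. Hence $\int\zeta^2r\,|dr|\le\frac{15}2r_\A^2$, and $F\le30$.

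Now \eqref{massF} improves the assumption $\mu\le2$ to $\mu\le3/2$. By continuity along the ray, $F\le30$ whenever $r\ge(1-c_0)r_\A$. Both claims follow from \eqref{Bid}.
\end{proof}

\begin{proposition}\label{propP}
On $\A$ we have $1+|P|\le e^{C\Lambda}$.
\end{proposition}

\begin{proof}
Follow the ingoing ray from the initial cone, where $|P|\le\Theta$, to $\A$. The equation for $D_-P$ gives
\[
|P|\le\Big(\Theta+\int|\zeta|\frac{dr}r\Big)\exp\int\zeta^2\frac{dr}r .
\]
Where $r\ge4M$ we have $\mu\le1/2$ and $2\,dm=(1-\mu)\zeta^2dr$, so $\int\zeta^2dr\le4M$. This part contributes at most $1$ to each of the two integrals. The range $r_\A\le r\le4M$ is covered by at most $C\Lambda$ dyadic intervals. By Proposition \ref{propflux}, each of them contributes at most $C$.
\end{proof}

\section{Sharp Estimates in the Trapped Region}

Fix $p=(u_p,v_p)\in\T$. A subscript $p$ denotes the value at $p$, and $L,\Lambda,H$ are evaluated at $p$. Let $v_0$ be the first value of $v$ at which the cone $u_p$ meets $\A$. We work in
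\[
\mathcal R=\{v_0\le v\le v_p,\ u_{\A}(v)\le u\le u_p\}.
\]
Write
\[
x(v)=r_{\A}(v),\qquad y(v)=r(u_p,v),\qquad a(v)=\frac{(r\nu)(u_p,v)}{(r\nu)(p)},
\]
and put $x_0=x(v_0)=y(v_0)$, $x_p=x(v_p)$. The functions $x$ and $a$ are nondecreasing, $y$ is nonincreasing, and $0<a\le1$. Define
\begin{gather*}
X(u)=r^2(u,v_p)-\tfrac12r_p^2,\qquad Y(v)=y(v)^2-\tfrac12a(v)r_p^2,\\
g_1=\sqrt{r^2/Y-1},\qquad g_2=\sqrt{r^2/X-1}.
\end{gather*}
In $\mathcal R$ we have $0<X,Y<r^2$ and $Y\ge y^2/2$. Since $\pu\pv r^2<0$,
\begin{equation}\label{XY}
r^2(u,v)\le r^2(u,v_p)+r^2(u_p,v)-r_p^2\le X+Y .
\end{equation}
The inequality $r^2\le X+Y$ is equivalent to $g_1g_2\le1$.

\begin{lemma}\label{lemg}
In $\mathcal R$ we have $\pu(g_1|\pv\phi|)+\pv(g_2|\pu\phi|)\le0$ almost everywhere.
\end{lemma}

\begin{proof}
Put $\alpha=-\pu\log r>0$ and $\beta=-\pv\log r\ge0$. The wave equation is $\pu\pv\phi=\alpha\pv\phi+\beta\pu\phi$. Also
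\[
\pu g_1=-\alpha(g_1+g_1^{-1}),\qquad \pv g_2=-\beta(g_2+g_2^{-1}).
\]
So the expression in the lemma is at most
\[
(g_2-g_1^{-1})\,\alpha|\pv\phi|+(g_1-g_2^{-1})\,\beta|\pu\phi|\le0.\qedhere
\]
\end{proof}

\begin{proposition}\label{propmain}
Along the two future sides of $\mathcal R$,
\begin{equation}\label{main}
\int_{u=u_p}\frac{\nu}{\nu_p}|\pv\phi|\,dv+\int_{v=v_p}\frac{r_p}{r}|\pu\phi|\,du\le CH .
\end{equation}
\end{proposition}

\begin{proof}
On $u=u_p$ we have $\nu/\nu_p=ar_p/y$, so $g_1^2\ge ar_p^2/(2y^2)\ge\frac12(\nu/\nu_p)^2$. On $v=v_p$ we have $g_2^2\ge\frac12(r_p/r)^2$. By Lemma \ref{lemg}, the left side of \eqref{main} is at most $\sqrt2(I_1+I_2)$, where
\[
I_1=\int_{\A\cap\mathcal R}g_1|P|\frac{\kappa}{x}\,dv,\qquad I_2=\int_{\A\cap\mathcal R}g_2|\zeta|\frac{dx}{x}.
\]

\emph{Step 1: $I_2\le C$.} We have $-X'(u)=2(r\nu)(u,v_p)$, which is at least the value of $2r\nu$ on $\A$. By \eqref{onA}, it follows that $X\ge x^2-x_0^2$ on $\A\cap\mathcal R$. By \eqref{XY}, $g_2^2\le Y/X\le x_0^2/X$. Thus
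\[
I_2\le\int_{x_0}^{x_p}\frac{x_0|\zeta|}{x\sqrt{x^2-x_0^2}}\,dx .
\]
Split this integral dyadically in $x-x_0$ and use the Cauchy--Schwarz inequality. For $j\ge0$, the part $x-x_0\sim2^{-j}x_0$ contributes at most $C2^{-j/2}\sqrt{1+j}$, by \eqref{Morrey}. The part $x-x_0\sim2^jx_0$ contributes at most $C2^{-j}$, by Proposition \ref{propflux}. The sum is bounded.

\emph{Step 2: $I_1\le CL$.} In the rest of the proof, $g_1$ and $\kappa$ are evaluated on $\A$. We have
\[
g_1^2\le\frac{2(x^2-y^2)}{y^2}+a .
\]
By \eqref{Blower}, $\kappa(x-y)\le-Cyy'$. So the first term, multiplied by $\kappa/x$, is at most $-Cy'/y$. If $y<(1-c_0)x$, the second term is bounded by a multiple of the first. If $y\ge(1-c_0)x$, then Proposition \ref{propnear} and \eqref{cons} give
\[
\frac{a\kappa}x\le C\,\frac{a\,\kappa(u_p,v)}y=Ca'.
\]
In both cases $g_1^2\kappa/x\le C(a'-y'/y)$. Also $P^2\kappa/x=x'/x$ by \eqref{onA}. The Cauchy--Schwarz inequality gives, for $v_0\le v'\le v_p$,
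\begin{equation}\label{I1}
\begin{split}
\int_{v_0}^{v'}g_1|P|\frac\kappa x\,dv&\le C\Big(\log\frac{x_p}{x_0}\Big)^{1/2}\Big(1+\log\frac{x_0}{y(v')}\Big)^{1/2}\\
&\le C\Big(1+\log\frac{x_p}{y(v')}\Big).
\end{split}
\end{equation}
Take $v'=v_p$.

\emph{Step 3: $I_1\le C\Lambda$.} By Proposition \ref{propP} there is a number $1\le P_*\le e^{C\Lambda}$ such that $|P|\le P_*$ on the part of $\A\cap\mathcal R$ where $x\ge x_p/2$. Put $y_*=c_1x_p/P_*$, with a small absolute constant $c_1\le1/4$. If $r_p\ge y_*$, then $L\le C\Lambda$ and Step 2 suffices.

Otherwise, let $[v',v_p]\subset[v_0,v_p]$ be the largest interval on which $y\le y_*$ and $x\ge x_p/2$. There $x-y\ge x_p/4$. Hence $v'>v_0$, and \eqref{Blower} gives $\kappa\le-Cyy'/x_p$ on the interval. Therefore
\[
x_p-x(v')=\int_{v'}^{v_p}P^2\kappa\,dv\le\frac{CP_*^2y_*^2}{x_p}\le\frac{x_p}4
\]
if $c_1$ is small. By maximality, $y(v')=y_*$. So \eqref{I1} bounds the integral over $[v_0,v']$ by $C\Lambda$. On the remaining interval we use $g_1\le\sqrt2\,x/y$ and obtain
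\[
\int_{v'}^{v_p}g_1|P|\frac\kappa x\,dv\le\frac{CP_*y_*}{x_p}\le C.\qedhere
\]
\end{proof}

\section{Estimates of the Mass and the Kretschmann Scalar}

\begin{proof}[Proof of Theorem \ref{thmA}]
Keep the notation of the last section. By \eqref{cons} and Proposition \ref{propmain},
\begin{equation}\label{zetap}
|\zeta(p)|\le\frac{\nu_{\A}(u_p)}{\nu_p}|\zeta_{\A}(u_p)|+CH .
\end{equation}
Apply this at each point of the ingoing ray between $\A$ and $p$. At these points $H$ is no larger than at $p$. Since $r\nu$ increases with $v$, we have $\nu_\A/(r\nu)\le1/x$, where $x$ is the radius at which the outgoing ray meets $\A$. By Proposition \ref{propflux},
\[
F(p)=\int\zeta^2\frac{\nu}{r}\,du\le2\int_{\A\cap\mathcal R}\zeta^2\frac{dx}x+CH^2L\le CH^2L .
\]
Together with \eqref{massF} and the monotonicity of $m$, this proves \eqref{Amass}. It also gives $\mu_p\le\exp(CH^2L)$.

Next integrate the last equation of \eqref{cons} along $v=v_p$. On this ray, $|\pv r|\le\kappa_p(2m_p-r_p)/r$ by \eqref{Bid}. Using Propositions \ref{propP} and \ref{propmain}, we get
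\[
|P(p)|\le e^{F(p)}e^{C\Lambda}+\mu_p\int_{v=v_p}\frac{r_p}r|\pu\phi|\,du\le\exp(CH^2L+C\Lambda).
\]
Insert these bounds into \eqref{Kre}. Estimating $\zeta$ by \eqref{zetap}, with $\nu_\A\le\nu_p$, gives \eqref{Apoint}. Integrating along the ray gives
\[
\int_{r_p}^{r_\A}\K\,dr\le r_p^{-3}\exp(CH^2L+C\Lambda)\,\big(L+F(p)\big),
\]
which implies \eqref{Aint}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On $\T\cap\{u\le u_1\}$ we have $r_{\A}\ge\inf_{[0,u_1]}\ell>0$. So $\Lambda$ is bounded there, and $\zeta_{\A}$ is bounded by \eqref{zetaA}. Now (b) and the upper bound in (a) follow from \eqref{Apoint} with $H\le\Lambda$. The lower bound in (a) follows from \eqref{Kre} and $2m\ge r_\A$. For (c), note that $L$ and $\Lambda$ are both at most $1+\log(2(1+\Theta)M/r)$.
\end{proof}

\section{Higher Order Estimates in Thin Strips}\label{secstrip}

The two lemmas of this section allow us to prescribe data at a very small scale and to follow them backwards in time. Put $P_j=D_+^jP$. From \eqref{sys},
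\[
D_-D_+=D_+D_-+(1-\zeta^2)D_++(2\mu-1)D_- .
\]
The derivatives $D_+\zeta$ and $D_+\mu$ are polynomials in $\zeta,\mu,P$. By induction on $j$,
\begin{equation}\label{hier}
D_-P_j=\big(j-(j+1)\zeta^2\big)P_j+Q_j(\zeta,\mu,P_0,\dots,P_{j-1})
\end{equation}
for certain universal polynomials $Q_j$. On an untrapped outgoing cone, $r\,d/dr=(1-\mu)^{-1}D_+$. So the first $n+1$ derivatives of $\phi$ with respect to $\log r$ are smooth functions of $\mu,P_0,\dots,P_n$.

Let $0<k<1$ and $n<k^2/(1-k^2)$. Then $j-(j+1)k^2<0$ for $j\le n$. Put $\mu_k=k^2/(1+k^2)$, and let $\pi_0,\dots,\pi_n$ be the stationary solution of \eqref{hier} with $\zeta=k$ and $\mu=\mu_k$. Define
\[
\Delta_{k,n}=|\mu-\mu_k|+\sum_{j\le n}|P_j-\pi_j| .
\]

\begin{lemma}\label{lemrelax}
Suppose that along an ingoing ray $|\zeta-k|\le C_1(r_0/r)^{\gamma_1}$ for $r\ge r_0$, where $\gamma_1>0$. Suppose also that $\Delta_{k,n}\le B$ at $r=r_0$, where $B\ge2$. Then
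\[
\Delta_{k,n}\le B^{C'}(r_0/r)^{1/C'}\qquad\text{for }r\ge r_0 .
\]
The constant $C'$ depends only on $k,n,C_1,\gamma_1$, and is locally uniform in $k$.
\end{lemma}

\begin{proof}
We have
\[
D_-(\mu-\mu_k)=-(1+\zeta^2)(\mu-\mu_k)+(1-\mu_k)(\zeta^2-k^2),
\]
which gives the claim for $\mu$. By \eqref{hier}, $P_j-\pi_j$ solves a linear equation in $\log r$. Its coefficient is a negative constant plus an integrable function. Its source is a polynomial without constant term in $\zeta-k$, $\mu-\mu_k$ and the $P_i-\pi_i$ with $i<j$. Conclude by induction on $j$.
\end{proof}

Now consider an ingoing ray $v=0$ on which $0\le\mu\le1$, $|\zeta|\le k<1$, and $r$ takes all positive values. Label the outgoing cones by the value $\tau$ of $\log r$ on this ray, so that $\tau$ increases to the past. For a solution in a strip $0\le v\le v_1$, put $ds=\kappa\,dv/r$ on each cone, so that $D_+=d/ds$. Define
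\[
w(\tau)=\int_{v=0}^{v_1}ds,\qquad z(\tau)=\int_{v=0}^{v_1}P^2ds,\qquad \ve(\tau)=w(1+z).
\]
The strip is allowed to contain trapped spheres.

\begin{lemma}\label{lemstrip}
Let $\eta(k)=c(1-k^2)^2$ with $c$ small, and prescribe data for $0\le v\le v_1$ on the cone $\tau=\tau_0$.
\begin{enumerate}
\item[(a)] If $\ve(\tau_0)\le\eta(k)$, the solution exists for all $\tau\ge\tau_0$, and
\[
\ve(\tau)\le\ve(\tau_0)e^{-(1-k^2)(\tau-\tau_0)/2}.
\]
\item[(b)] There is an absolute $C_0$ with the following property. If $T\ge0$ and $\ve(\tau_0)e^{C_0T}\le\eta(k)$, the solution exists for $\tau_0-T\le\tau\le\tau_0$, and $\ve\le\eta(k)$ there.
\end{enumerate}
In both cases,
\begin{equation}\label{thin}
|\zeta(\tau,v)-\zeta(\tau,0)|+|\log r(\tau,v)-\tau|\le C\sqrt{\ve(\tau)}.
\end{equation}
\end{lemma}

\begin{proof}
Assume as a bootstrap that $\ve\le2\eta(k)$. On each cone, $d\mu/ds=P^2-\mu+\mu^2$. As long as $\mu\le2(1+z)$, this gives $0\le\mu\le(1+z)(1+4\ve)$. So $\mu\le2(1+z)$ throughout the strip, and
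\[
\int(1+\mu)\,ds\le3\ve,\qquad\int|P|\,ds\le\sqrt{\ve}.
\]
The equations for $D_+\zeta$ and $D_+\log r$ now give \eqref{thin}. The function $\sigma=\partial_\tau\log r$ equals $1$ on $v=0$ and satisfies $D_+\log\sigma=2\mu-1$. Hence $\sigma=1+O(\ve)$.

We have $\partial_\tau=\sigma D_-$, and by \eqref{sys},
\[
D_-\frac\kappa r=(\zeta^2-1)\frac\kappa r,\qquad
D_-\frac{P^2\kappa}r=-\big(2(1-\mu)\zeta P+(1+\zeta^2)P^2\big)\frac\kappa r .
\]
Integrating in $v$, we find
\begin{gather*}
w'\le(k^2-1+C\sqrt\ve)\,w,\qquad z'\le C\sqrt\ve\,(1+z),\\
|w'|\le Cw,\qquad|z'|\le C(1+z).
\end{gather*}
Thus $\ve'\le-\frac12(1-k^2)\ve$ and $|\ve'|\le C_0\ve$. This closes the bootstrap in both cases. On bounded intervals of $\tau$, the equations for $D_-P$ and $D_-\log\kappa$ bound the remaining unknowns. Existence follows from (S2).
\end{proof}

\section{A Case Study: Perturbations of Self-Similar Solutions}

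In this section we prove Theorem \ref{thmB}. We take $3/4\le k^2<1$ and let $n(k)\ge2$ be the largest integer below $k^2/(1-k^2)$. We write $\Delta_k=\Delta_{k,n(k)}$. Note that $n(k)\to\infty$ as $k\to1$.

\subsection{Data on the Center}
In this subsection and the next, $u=v$ is proper time on $\Gamma$. In the coordinates $(v,r)$, put $h=\partial_r(r\phi)$, and let a bar denote the mean over $[0,r]$ at fixed $v$. Then
\[
\phi=\bar h,\qquad\zeta=h-\bar h,\qquad G:=2\kappa=\exp\int_0^r\zeta^2\frac{dr}r,\qquad \bar G=(1-\mu)G.
\]
For solutions with a regular center, \eqref{ES} is equivalent to the single equation
\begin{equation}\label{Bondi}
\pv h+\tfrac12\bar G\,\partial_rh=-\frac{G-\bar G}{2r}\,\zeta .
\end{equation}
This is the reduction of \cite{C86}, with time reversed. The characteristics of \eqref{Bondi} are the outgoing rays.

\begin{lemma}\label{lemcenter}
Let $f\in C^\infty(\mathbb R)$ have bounded derivatives, with $|f'|\le A$. Then \eqref{Bondi} has a unique smooth solution on $\mathbb R\times[0,c/A]$ with $h(v,0)=f(v)$. It depends continuously on $f$ in $C^\infty$. In a triangle $t_1\le u\le v\le t_2$ within this region, it depends only on $f|_{[t_1,t_2]}$.
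\end{lemma}

\begin{proof}
We evolve in $r$. Write the equation as
\[
\partial_rh+\alpha[h]\pv h=\Phi[h],\qquad\alpha=\frac2{\bar G},\qquad\Phi=-\frac{(G-\bar G)\zeta}{r\bar G}.
\]
Suppose that $|\pv h|\le2A$ and $|\partial_rh|\le5A$ for $r\le c/A$. Then $|\zeta|\le CAr$, $\ 1\le\bar G\le G\le1+CA^2r^2$, and $|\Phi|\le CA^3r^2$. For a variation $\dot h$, let $\|\dot h\|$ be its supremum over $[0,r]$ at fixed $v$. The variation of $\log G$ is $2\int\zeta\dot\zeta\,dr/r$, so
\begin{equation}\label{Lip}
|\dot\alpha|\le CAr\|\dot h\|,\qquad|\dot\Phi|\le CA^2r\|\dot h\| .
\end{equation}

Iterate by solving $\partial_rh_{i+1}+\alpha[h_i]\pv h_{i+1}=\Phi[h_i]$ with $h_{i+1}(v,0)=f(v)$. Taking $\dot h=\pv h_i$ in \eqref{Lip} shows that the two assumed bounds are preserved if $c$ is small. Taking differences shows that the iteration contracts in the supremum norm. The same difference estimate gives uniqueness, and it can be restricted to a triangle.

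Now apply $\pv^j$. In each product $\pv^i\zeta\,\pv^{j-i}\zeta/r$, bound the factor of lower order by $Cr\sup|\partial_r\pv^ih|$, and use the equation to trade $\partial_r$ for $\pv$. For $j\ge2$ the resulting inequality is linear in the highest derivative. So Gr\"onwall's inequality bounds every $\pv^jh$. The $r$-derivatives follow from the equation, because $f_1f_2/r$ is $C^j$ whenever $f_1,f_2$ are $C^j$ and vanish at $r=0$. Continuity in $C^\infty$ follows by interpolation.
\end{proof}

\subsection{The Self-Similar Solutions}
The following solutions are the interior solutions of Christodoulou \cite{C94}. We include a proof of the properties that we need.

\begin{lemma}\label{lemSk}
There is a solution $\Sk_k$ on $\{u\le v<0\}$ with $\phi=k\log|v|$ on $\Gamma$, which is invariant under
\[
(u,v,r,\phi)\mapsto(\lambda u,\lambda v,\lambda r,\phi+k\log\lambda),\qquad\lambda>0.
\]
On each ingoing ray, $r$ takes all positive values, $0\le\mu<1/2$, $0<\zeta<k$, and $\zeta-k$ decays like a power of $r$. On each outgoing cone, $r$ has a finite limit as $v\to0$, and $\phi$ is a $C^{n(k)+1}$ function of $r$ up to this limit. On the limiting ray $v=0$ we have $\zeta=k$ and $\Delta_k=0$. On $u=-1$, the limiting radius and the functions $\mu,P$ depend continuously on $k$, up to $v=0$.
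\end{lemma}

\begin{proof}
Lemma \ref{lemcenter} gives the solution near $\Gamma$, and uniqueness gives the invariance. Put
\[
\xi=\frac{|v|\bar G}{2r},\qquad q=\frac{\mu}{1-\mu},\qquad\vartheta=-\theta .
\]
For invariant solutions, \eqref{Bondi} becomes
\[
(1+\xi)D_-h=k-\xi q\zeta,\quad D_-\phi=\zeta,\quad D_-\log G=\zeta^2,\quad D_-\bar G=G-\bar G .
\]
This is a regular system of ordinary differential equations for $r>0$. Its solution continues as long as $\zeta$ is bounded.

The generator of the scaling is $(1+\xi)D_--\xi(1-\mu)^{-1}D_+$. Applying it to $\phi$, $\mu$ and $\zeta$, we get
\[
(1+\xi)\zeta+\xi\vartheta=k,\qquad q=(1+\xi)\zeta^2-\xi\vartheta^2,\qquad(1+\xi)D_-\zeta=\xi(\vartheta-q\zeta).
\]
From \eqref{sys} we also have $D_-\vartheta=\zeta-q\vartheta$ and $D_-\log\xi=q-1$.

Near $\Gamma$, both $\zeta$ and $\vartheta$ are asymptotic to $kr/|v|$. The differential equations keep them positive. Hence $\zeta<k/(1+\xi)$ and $q\le k^2$, and the solution exists for all $r$. On $v=-1$, as $r\to\infty$, we obtain $\xi\lesssim r^{k^2-1}$ and $\vartheta\lesssim\log r$. So $\zeta\to k$ at a power rate. By Lemma \ref{lemrelax} and the invariance, $\Delta_k\to0$ as $r/|v|\to\infty$.

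Along an outgoing ray,
\[
d\log r=\frac{\xi}{1+\xi}\,d\log\frac r{|v|},
\]
and the right side is integrable as $r/|v|\to\infty$. So $r$ has a finite limit, and the first $n(k)+1$ derivatives of $\phi$ converge. These estimates, with $n=0$ in Lemma \ref{lemrelax}, are locally uniform in $k$. This gives the continuity.
\end{proof}

We say that $k\le k'$ are \emph{linked} if there are $t_0>0$ and a smooth solution on $\{u\le v<0\}$, with regular center, such that:
\begin{enumerate}
\item[(i)] it equals $\Sk_k$ for $v\le-1-t_0$, and it equals $\Sk_{k'}$ for $u\ge-1$;
\item[(ii)] on each outgoing cone, $r$ has a finite limit as $v\to0$, and $\phi$ is $C^{n(k')+1}$ in $r$ up to this limit;
\item[(iii)] as $u\to-\infty$, both $\Delta_k$ and the oscillation of $\log r$ tend to zero uniformly on $-1-t_0\le v\le0$.
\end{enumerate}

\begin{lemma}\label{lemlink}
There is a sequence $k_j\uparrow1$ in which each two consecutive terms are linked.
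\end{lemma}

\begin{proof}
By compactness, it suffices to show that each $k_*$ has a neighbourhood in which all pairs $k\le k'$ are linked. Prescribe on $\Gamma$
\[
f(t)=\big(k+(k'-k)\chi(t)\big)\log|t|,
\]
where $\chi$ is smooth, $\chi=0$ for $t\le-1-t_0$ and $\chi=1$ for $t\ge-1$. For a small fixed $t_0$, Lemma \ref{lemcenter} gives a solution in the triangle $-1-2t_0\le u\le v\le-1+2t_0$. It agrees with $\Sk_k$ and $\Sk_{k'}$ in the regions named in (i).

We extend it backwards, first to
\[
[-U,-1-2t_0]\times[-1-t_0,-1+2t_0]\quad\text{and then to}\quad[-U,-1]\times[-1+2t_0,0].
\]
For the first rectangle we use the data of $\Sk_k$ on $v=-1-t_0$. For the second we use the data of $\Sk_{k'}$ on $u=-1$, with $r$ as the coordinate on this cone. Both rectangles avoid $\Gamma$. When $k=k'=k_*$, the solution is $\Sk_{k_*}$.

By Lemma \ref{lemSk}, we can fix $U$ so large that in $\Sk_{k_*}$ the strip $-1-t_0\le v\le0$ has $\ve<\eta(k_*)/2$ on $u=-U$. By (S2), for $k,k'$ near $k_*$ the solution exists on both rectangles, and $\ve<\eta(k)$ on $u=-U$. Lemma \ref{lemstrip}(a), applied to the ray $v=-1-t_0$ of $\Sk_k$, continues it to all $u<-U$. Property (ii) follows from (S2). Property (iii) follows from \eqref{thin} and Lemma \ref{lemrelax}, since $n(k')\ge n(k)$.
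\end{proof}

\subsection{Lower Bounds from a Pulse}
We now return to general solutions. Let $\delta>0$ be small, and let $o\in\T$ have radius $\lambda$. Rescale so that $r(o)=1$, and choose null coordinates with
\[
o=(0,0),\qquad r^2(u,0)=1-u,\qquad r^2(0,v)=1-v .
\]
We say that there is a \emph{$\delta$-pulse of radius $\lambda$} at $o$ if the segments $\{v=0,\ 0\le u\le1-\delta/2\}$ and $\{u=0,\ 0\le v\le\delta\}$ lie in the development, and
\begin{gather*}
\mu(0,0)>3,\qquad\mu(0,\delta)<\delta^{-1},\\
\zeta>-2\ \text{ on the first segment},\qquad\theta>-2\ \text{ on the second},\\
\theta(0,v)>\tfrac12(\delta-v)^{-1/2}\quad\text{for }\delta^2\le\delta-v\le\delta/2 .
\end{gather*}
We call $v=\delta$ the \emph{ray of the pulse}. The conditions are strict inequalities on compact sets. By (S1), a pulse persists under $C^2$-small changes of $\phi_0$.

\begin{lemma}\label{lempulse}
If $\delta$ is smaller than an absolute constant, the ray of the pulse ends on $\B$. On this ray, $\lambda/2\le r_{\A}\le\lambda/\delta$, and
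\begin{equation}\label{pulselow}
\mu\ge\Big(\frac{\delta\lambda}{2r}\Big)^{c\log^2(1/\delta)}\qquad\text{for }r\le\frac{\delta\lambda}2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\lambda=1$. The bounds for $r_\A$ follow from $r(0,\delta)\le r_{\A}\le2m(0,\delta)$. In the future of $o$ we have $2m-r\ge2$. By \eqref{cons},
\[
\pu\log|\pv r^2|=\frac{|\pu r|}{2m-r},\qquad\pv\log|\pu r^2|=\frac{|\pv r|}{2m-r}.
\]
Hence $1\le|\pu r^2|,|\pv r^2|\le2$, and $r^2\le1-u-v$. By (S3), the ray $v=\delta$ reaches $r=0$ at some $\bar u\in[1/4,1-\delta]$. The cone $u=\bar u$ contains the regular point $(\bar u,0)$, so this endpoint lies on $\B$. Put $U=\bar u-u$ and $V=\delta-v$. For $U,V\ge0$ we have
\[
U+V\le r^2\le2(U+V).
\]

Use $t=-\log r$ as the parameter on every ray. By \eqref{sys},
\[
\frac{d\theta}{dt}=\zeta-\theta-\frac\theta{\mu-1},\qquad\frac{d\zeta}{dt}=\theta-\zeta-\frac\zeta{\mu-1},
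\]
along ingoing and outgoing rays respectively. This system is cooperative, so it obeys a comparison principle. In particular $\theta,\zeta\ge-2$. Since $1/(\mu-1)\le r$, the pair $e^{-r}(\theta+2,\zeta+2)$ is a nonnegative supersolution of
\begin{equation}\label{model}
\frac d{dt}\frac{\theta}r=\frac{\zeta}r\ \text{ (ingoing)},\qquad\frac d{dt}\frac{\zeta}r=\frac{\theta}r\ \text{ (outgoing)}.
\end{equation}

For each $d=4^{-i}\delta$ in $[\delta^2,\delta/4]$, let $(\theta_d,\zeta_d)$ solve \eqref{model} with the data
\[
\zeta_d=0\ \text{ on }v=0,\qquad\theta_d=\frac{1}{4e\sqrt d}\,\mathbf 1_{[d,2d]}(V)\ \text{ on }u=0 .
\]
These solutions are nonnegative. Their data have disjoint supports, so $e^{-r}(\zeta+2)\ge\sum_d\zeta_d$. We claim that
\begin{equation}\label{claim}
\zeta_d\ge c\qquad\text{for }U\le d/2,\ V\le d .
\end{equation}

First, $\theta_d/r\ge c/\sqrt d$ whenever $d\le V\le2d$. For $U\le d$, the parameter $t$ increases by at least $1/12$ as $V$ goes from $2d$ to $d$. Hence $\zeta_d/r\ge c/\sqrt d$ for $U,V\le d$. For $V\le d$, the parameter $t$ increases by at least $1/16$ as $U$ goes from $d$ to $d/2$. Hence $\theta_d\ge c$ on $\{U=d/2,\ V\le d\}$. We also have $\zeta_d\ge c$ on $\{V=d,\ U\le d/2\}$. Constant pairs $(c,c)$ solve \eqref{model}, so the comparison principle gives \eqref{claim}.

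There are at least $c\log(1/\delta)$ values of $d$. Therefore $\zeta\ge c\log(1/\delta)$ on the ray of the pulse for $r\le\delta/2$. Finally, $d\log(\mu-1)/dt\ge\zeta^2$ on this ray, which gives \eqref{pulselow}.
\end{proof}

\subsection{Perturbing the Initial Data}
Let $\Z(k)$ be the set of pairs $(\phi_0,b)$, with $b>0$, such that:
\begin{enumerate}
\item[(i)] $\phi_0\in C^{n(k)+1}([0,\infty))$ has compact support and is smooth on $[0,b)$;
\item[(ii)] all ingoing rays $v<b$ reach $\Gamma$;
\item[(iii)] for some $u'<b$, the region $\{u\ge u',\ v<b\}$ is a copy of a region $\{u\ge\mathrm{const}\}$ of $\Sk_k$, up to a constant added to $\phi$.
\end{enumerate}
This set is not empty: extend the data of $\Sk_k$ on $u=-1$. For a given pair, write $\mathcal C'$ for the cone $u=u'$, and $b'$ for its radius at $v=b$.

\begin{lemma}\label{lemtransfer}
Let $(\phi_0,b)\in\Z(k)$, $n=n(k)$ and $\epsilon>0$. There is $\epsilon'>0$ with the following property. Let $b_1'\le b'$ and $b_2'>b_1'$ be within $\epsilon'$ of $b'$. Let $\tilde\phi\in C^{n+1}([0,b_2'])$ be data on $\mathcal C'$ that agree with the old data on $[0,b_1']$ and satisfy $\Delta_k<\epsilon'$ on $[b_1',b_2']$. Then $\tilde\phi$ is induced by initial data $\tilde\phi_0$ with
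\[
\|\tilde\phi_0-\phi_0\|_{C^{n+1}}<\epsilon .
\]
The rays through $b_1'$ and $b_2'$ start at radii $b_1,b_2$ within $\epsilon$ of $b$, and $\tilde\phi_0=\phi_0$ on $[0,b_1]$. The support of $\tilde\phi_0$ lies within $\epsilon$ of $[0,b]\cup\operatorname{supp}\phi_0$.

If $b_1'<b'$, and $\tilde\phi$ is smooth on $[0,b_2')$ and $C^{n'+1}$ on $[0,b_2']$ for some $n'\ge n$, then $\tilde\phi_0$ can be taken smooth on $[0,b_2)$ and $C^{n'+1}$ everywhere.
\end{lemma}

\begin{proof}
The old solution is untrapped for $v<b$. By (S3), it extends to a neighbourhood of the segment $\{v=b,\ 0\le u\le u'\}$. It is untrapped there, because $\mu(u',b)=\mu_k<1$.

At $b'$ the old data have $\Delta_k=0$. So on $[b_1',b_2']$, the derivatives of $\tilde\phi$ up to order $n+1$ are close to those of the old data at $b'$. Hence $\tilde\phi$ extends to a fixed neighbourhood of $b'$ as a $C^{n+1}$-small perturbation of the old data. Solve backwards from $\mathcal C'$ in a fixed thin rectangle around the segment, keeping the old data on its earlier ingoing side. By (S2), the solution reaches $u=0$, is close to the old one, and agrees with it up to the ray through $b_1'$. It also inherits the regularity of $\tilde\phi$.

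This defines $\tilde\phi_0$ on $[0,b_2]$. Extend $\tilde\phi_0-\phi_0$ by a cut-off Taylor polynomial. To obtain a $C^{n'+1}$ function, subtract from the result a compactly supported $C^{n'+1}$ extension of $\tilde\phi_0|_{[0,b_2]}$. The difference is supported in $[b_2,\infty)$; translate it slightly to the right and mollify it.
\end{proof}

\begin{proposition}\label{propraise}
Let $(\phi_0,b)\in\Z(k)$, let $k\le k'$ be linked, and let $\epsilon>0$. There is $(\tilde\phi_0,\tilde b)\in\Z(k')$ with
\[
\|\tilde\phi_0-\phi_0\|_{C^{n(k)+1}}+|\tilde b-b|<\epsilon,\qquad\tilde\phi_0=\phi_0\ \text{ on }[0,b-\epsilon].
\]
\end{proposition}

\begin{proof}
Take the linking solution and a cone $u=-U$, with $U$ large. Rescale, and add a constant to $\phi$, so that the corresponding cone of $\Sk_k$ becomes $\mathcal C'$. Let $b_1'$ and $b_2'$ be the radii at $v=-1-t_0$ and $v=0$. By the definition of linking, Lemma \ref{lemtransfer} applies with $n'=n(k')$ once $U$ is large. Take $\tilde b=b_2$.
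\end{proof}

\begin{proposition}\label{propinsert}
Let $(\phi_0,b)\in\Z(k)$. There is $C_*\ge3$, depending only on $k$, with the following property. For every $\epsilon>0$ and all sufficiently small $\delta$, there is $(\tilde\phi_0,b)\in\Z(k)$ such that
\[
\|\tilde\phi_0-\phi_0\|_{C^{n(k)+1}}<\epsilon,\qquad\tilde\phi_0=\phi_0\ \text{ on }[0,b],
\]
and its development contains a $\delta$-pulse of radius $\lambda\in(\delta^{C_*+1},\delta^{C_*-1})$. The ray of the pulse starts within $\epsilon$ of $b$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $k$. We attach a strip to the limiting ray $v=0$ of $\Sk_k$, using the notation of Lemma \ref{lemstrip}. The data are prescribed on the cone $\tau=0$, in two parts.

\emph{First part.} Put $\delta_1=\delta^{C_0+1}$. For $0\le s\le\delta_1$, set
\[
P=\chi(s/\delta_1)\sum_{j\le n(k)}\pi_j\frac{s^j}{j!}+\delta_1^{-1/2}\beta(s/\delta_1).
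\]
Here $\chi$ is smooth, equal to $1$ near $0$ and to $0$ near $1$, and $\beta\in C_c^\infty(0,1)$ has $\int\beta^2=4$. The Taylor polynomial makes the data $C^{n(k)+1}$ across $v=0$.

Let $o$ be the endpoint $s=\delta_1$. As $\delta\to0$, we have $r(o)\to1$ and $\mu(o)\to\mu_k+4$. This part has $\ve\le6\delta_1$. So Lemma \ref{lemstrip}(b) applies with $T=\log(1/\delta)$. It shows that the ingoing ray through $o$ continues down to $r\le2\delta$, with $\zeta>-2$.

\emph{Second part.} The cone is now trapped. Continue it with the parameter
\[
V=\delta-1+r^2/r(o)^2,
\]
which we let decrease from $\delta$ to $-\delta$. Prescribe $\theta=\chi_\delta(V)V^{-1/2}$. Here $0\le\chi_\delta\le1$ equals $1$ on $[\delta^2,\delta/2]$, is supported in $[\delta^2/2,3\delta/4]$, and satisfies $|\chi_\delta^{(j)}|\le C_j\delta^{-2j}$. With $t=-\log r$ we have
\[
\frac{d\log(\mu-1)}{dt}=\theta^2+\frac\mu{\mu-1},\qquad
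\int\theta^2dt\le\frac{1}{2(1-2\delta)}\log\frac3{2\delta}.
\]
Hence $\mu\le C\delta^{-1/2}$, and there is a $\delta$-pulse at $o$.

\emph{Backward evolution.} On the second part, $ds=dt/(\mu-1)$ and $P^2\le d\mu/ds$. So the two parts together have $w\le C\delta$, $z\le C\delta^{-1/2}$ and $\ve\le C\delta^{1/2}$. The explicit formulas also give $\Delta_k\le\delta^{-C}$.

By Lemma \ref{lemstrip}(a), the solution exists for all $\tau\ge0$, and $\zeta-k$ decays exponentially in $\tau$. By Lemma \ref{lemrelax}, there is $C_*\ge3$ such that on the cone $\tau=C_*\log(1/\delta)$, both $\Delta_k$ and the oscillation of $\log r$ in the strip are at most $\delta$. Rescale so that this cone becomes $\mathcal C'$. The pulse then has radius $r(o)b'\delta^{C_*}$. For small $\delta$, Lemma \ref{lemtransfer} applies with $b_1'=b'$.
\end{proof}

\subsection{The Limiting Solution}

\begin{proof}[Proof of Theorem \ref{thmB}]
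Take $k_j\uparrow1$ from Lemma \ref{lemlink}, and start with any $(\phi^{(1)},b^{(1)})\in\Z(k_1)$. Given $(\phi^{(j)},b^{(j)})\in\Z(k_j)$, we make two perturbations. First we insert a $\delta_j$-pulse by Proposition \ref{propinsert}, with constant $C_*=C_j$ and with $\delta_j\le2^{-j}$. Then we pass to $(\phi^{(j+1)},b^{(j+1)})\in\Z(k_{j+1})$ by Proposition \ref{propraise}. We take the perturbations so small that:
\begin{enumerate}
\item[(i)] $\|\phi^{(j+1)}-\phi^{(j)}\|_{C^{n(k_j)+1}}+|b^{(j+1)}-b^{(j)}|\le2^{-j}$, and the supports stay in a fixed bounded interval;
\item[(ii)] for an increasing sequence $a_j\in(b^{(j)}-2^{-j},b^{(j)})$, all perturbations from step $j$ on vanish on $[0,a_j]$;
\item[(iii)] the $j$th pulse survives the sum of all later perturbations, its radius stays in $(\delta_j^{C_j+1},\delta_j^{C_j-1})$, and its ray $v_j$ stays within $2^{-j}$ of $b^{(j)}$.
\end{enumerate}
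Condition (iii) can be met because these properties are open in $C^2$. Since $n(k_j)\to\infty$, the limit $\phi_0$ belongs to $C_c^\infty([0,\infty))$. Let $b=\lim b^{(j)}=\lim a_j$.

By (ii), every ray $v<b$ reaches $\Gamma$. The rays $v_j$ converge to $b$ and end on $\B$. So the first singular point of $\Gamma$ is $(b,b)$. The rays $v_j$ end before $u=b$, and therefore no null segment issues from this point. Thus $\B_0$ is a point.

Let $\lambda_j$ be the radius of the $j$th pulse, and let $q_j$ be the point of its ray with $r=\delta_j^2\lambda_j$. Each segment $\{v=b,\ u\le u_1\}$ with $u_1<b$ lies in the development, by (S3). It has a neighbourhood on which $r$ is bounded below. Since $r(q_j)\to0$, it follows that $q_j\to\B_0$.

It remains to check \eqref{Blow}. Put $T_j=\log(1/\delta_j)$. On the segment $r(q_j)\le r\le2r(q_j)$ of the ray $v_j$, Lemma \ref{lempulse} gives
\[
\log\mu\ge cT_j^3,\qquad T_j\le L\le4T_j,\qquad\delta_j^{C_j+3}\le r\le r_{\A}\le\delta_j .
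\]
Together with \eqref{Kre}, it also gives $N(v_j)\ge cT_j^2$. Since $2m/r_\A\ge\delta_j^3\mu$, we get $2m\ge r_{\A}e^{cL^3}$ when $\delta_j$ is small. Likewise, when $\delta_j$ is small in terms of $C_j$,
\[
\log m\ge\frac{c}{(C_j+3)^3}\log^3\frac1r,\qquad N(v_j)\ge\frac{c}{(C_j+3)^2}\log^2\frac1{r_{\A}} .
\]
The constant $C_j$ is fixed before $\delta_j$ is chosen. So we may also require that $\omega\le c(C_j+3)^{-3}$ on $(0,\delta_j]$. This proves \eqref{Blow}. Finally, $N(v_j)\to\infty$ implies that $\sup_\T r^N\K=\infty$ for every $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} X. An and D. Gajic, \emph{Curvature blow-up rates in spherically symmetric gravitational collapse to a Schwarzschild black hole}, arXiv:2004.11831.

\bibitem{AZ} X. An and R. Zhang, \emph{Polynomial blow-up upper bounds for the Einstein-scalar field system under spherical symmetry}, Comm. Math. Phys. 376 (2020); arXiv:2003.13330.

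\bibitem{BDV} A. Buonanno, T. Damour and G. Veneziano, \emph{Pre-big bang bubbles from the gravitational instability of generic string vacua}, Nuclear Phys. B 543 (1999), 275--320.

\bibitem{C86} D. Christodoulou, \emph{The problem of a self-gravitating scalar field}, Comm. Math. Phys. 105 (1986), 337--361.

\bibitem{C91} D. Christodoulou, \emph{The formation of black holes and singularities in spherically symmetric gravitational collapse}, Comm. Pure Appl. Math. 44 (1991), 339--373.

\bibitem{C93} D. Christodoulou, \emph{Bounded variation solutions of the spherically symmetric Einstein-scalar field equations}, Comm. Pure Appl. Math. 46 (1993), 1131--1220.

\bibitem{C94} D. Christodoulou, \emph{Examples of naked singularity formation in the gravitational collapse of a scalar field}, Ann. of Math. 140 (1994), 607--653.

\bibitem{C99} D. Christodoulou, \emph{The instability of naked singularities in the gravitational collapse of a scalar field}, Ann. of Math. 149 (1999), 183--217.

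\bibitem{Kom} J. Kommemi, \emph{The global structure of spherically symmetric charged scalar field spacetimes}, Comm. Math. Phys. 323 (2013), 35--106.

\bibitem{JLi} J. Li, \emph{Interior instability of naked singularities of a scalar field}, arXiv:2508.07655.

\bibitem{Li} W. Li, \emph{Kasner-like description of spacelike singularities in spherically symmetric spacetimes with scalar matter}, arXiv:2304.04802.

\bibitem{LiuLi} J. Liu and J. Li, \emph{A robust proof of the instability of naked singularities of a scalar field in spherical symmetry}, Comm. Math. Phys. 363 (2018), 561--578.

\bibitem{Singh} J. Singh, \emph{A construction of approximately self-similar naked singularities for the spherically symmetric Einstein-scalar field system}, arXiv:2210.11325.

\bibitem{VdM} M. Van de Moortel, \emph{The coexistence of null and spacelike singularities inside spherically symmetric black holes}, arXiv:2504.12370.

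\bibitem{Zheng} W. Zheng, \emph{Nonlinear stability of continuously self-similar naked singularities for the Einstein-scalar field equations I: main results}, arXiv:2605.16235.

\end{thebibliography}

\end{document}
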